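\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Maximum Area of Polygonalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\sc Max-Area} problem asks for a simple polygon of largest area whose vertex set is a given planar point set $S$. Fekete showed in 1992 that one can always cover half of the convex hull of $S$, and $1/2$ has remained the best known approximation factor. We break this barrier for point sets in general position. There is an absolute constant $\delta>0$ such that every set with no three collinear points has a polygonalization covering at least a fraction $1/2+\delta$ of its convex hull, and such a polygon can be computed in polynomial time. The bound fails for every $\delta>0$ if collinear points are allowed.
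\end{abstract}

\section{Introduction}

A {\em polygonalization} of a finite planar point set $S$ is a simple polygon with vertex set $S$. We write $\opt(S)$ for the largest area of a polygonalization and $H(S)$ for the area of the convex hull. How small can $\opt(S)/H(S)$ be?

Fekete~\cite{F92} proved that this ratio exceeds $1/2$. He constructs two polygonalizations that together cover the hull and takes the larger one. The constant $1/2$ is best possible for arbitrary sets, because by Pick's theorem a set of lattice points may have all of its polygonalizations of the same area. We show that no such example exists in {\em general position}, that is, when no three points are collinear.

\paragraph{Motivation.}
There are two reasons to study this ratio.

(1) Computing $\opt(S)$ is the {\sc Max-Area} problem. Its known approximation guarantee comes from a comparison with $H(S)$, so a better bound on the ratio is a direct route to a better algorithm.

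(2) Fekete's covering argument works for any measure in place of area. To go further we must use area itself. The relevant fact is elementary: five points in general position cannot have all of their empty triangles of nearly equal area. Our task is to profit from such local differences on a constant fraction of the hull, although the density of $S$ may vary arbitrarily.

\paragraph{Related Work.}
{\sc Max-Area} is NP-hard~\cite{FP93,F00}, and it is NP-complete to decide whether more than $2/3$ of the hull can be covered~\cite{F92}. The problem was the subject of the 2019 CG Challenge, which led to strong heuristics (e.g.,~\cite{CFG}) and exact methods~\cite{FHKPS}. The survey by Demaine et al.~\cite{DFKKM} records $1/2$ as the known guarantee, and notes that it is tight for Fekete's algorithm even if all choices in that algorithm are tried. We know of no later improvement, with or without general position. Czyzowicz et al.~\cite{CHUZ} study the variant in which the polygon should enclose many points of a second set.

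Besides Fekete's complementary polygons, we use several existing techniques. One is Steinhaus's method of adding exterior points to a polygon~\cite{St}; see also~\cite{AH,E}. Another is the construction of paths from pieces in disjoint convex regions, as in Auer and Held~\cite{AH}. Section~\ref{sec:dense} combines the Sierpi\'nski ordering of a bisection mesh (cf.~\cite{PB}), a Lipschitz size function as in mesh generation~\cite{Ru}, and a random displacement in the spirit of Arora~\cite{Ar}.

\paragraph{Summary of Main Results.}
\begin{itemize}
\item There is an absolute constant $\delta>0$ such that $\opt(S)\ge(1/2+\delta)H(S)$ for every set $S$ in general position (Theorem~\ref{thm:main}).
\item For such sets, {\sc Max-Area} has a deterministic polynomial-time $(1/2+\delta)$-approximation algorithm (Theorem~\ref{thm:alg}).
\item The constant $1/2+\delta$ in the first result cannot exceed $16/25$ (Theorem~\ref{thm:upper}).
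\end{itemize}
Our $\delta$ is very small, and we do not estimate it. We do not improve the approximation factor for inputs with collinear triples. For those inputs, no comparison with $H(S)$ alone can do so.

\section{Preliminaries}

Except in Section~\ref{sec:small}, all point sets are finite and in general position. We write $\CH(X)$ for the convex hull of $X$, $\#X$ for its cardinality, $|Q|$ for the area of a region, $|pq|$ for the length of a segment, and $D(z,r)$ for an open disk. A convex set of diameter at most $1$ has area at most $1$ and perimeter at most $\pi$. The {\em gain} of $X$ is $g(X)=\opt(X)-H(X)/2$.

Let $X^\circ$ be the set $X$ without its hull vertices, and put $S_1=S$ and $S_{i+1}=S_i^\circ$. A subset $X\subseteq S$ is an {\em island} if $S\cap\CH(X)=X$. Deleting hull vertices from an island leaves an island. An island $X\ne S$ remains an island when we add a point of $S\setminus X$ nearest to $\CH(X)$.

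For distinct hull vertices $s,t$ of $X$, an {\em $s$--$t$ path of $X$} is a non-crossing straight-line path from $s$ to $t$ with vertex set $X$. The {\em signed area} of a path $P=(v_0,\dots,v_k)$ is $\sigma(P)=\frac12\sum_i\det(v_{i-1},v_i)$. The {\em variation} $V(X;s,t)$ is the difference between the largest and smallest signed areas of an $s$--$t$ path of $X$. We let $V(X)=\max_{s,t}V(X;s,t)$.

An $s$--$t$ path $P$ divides $\CH(X)$ into two {\em sides}. Up to additive constants that do not depend on $P$, their areas are $\sigma(P)$ and $-\sigma(P)$. Hence
\begin{equation}\label{eq:sigma}
|\sigma(P)-\sigma(s,t)|\le H(X),\qquad V(X;s,t)\le H(X),
\end{equation}
and some side of some $s$--$t$ path has area at least $(H(X)+V(X;s,t))/2$.

Two sets are {\em separated} if they lie in opposite closed half-planes. Suppose that $X_1,\dots,X_m$ are pairwise separated, consecutive sets share one point that is a hull vertex of both, and the sets are otherwise disjoint. By general position, paths of the $X_i$ between the shared points concatenate to a non-crossing path. Signed areas add under concatenation, so the variation of the union is at least the sum of the variations.

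We often obtain the $X_i$ from convex regions with disjoint interiors. A point on the boundary of a region is a hull vertex of any set in that region containing it. Boundary points not designated as shared are assigned to just one region.

We also use the following observation.
\begin{itemize}
\item[($*$)] Let $h$ be the half-plane bounded by the line $ad$ that contains $b$. Any line through $b$ meeting the segment $ad$ splits the part of $h$ outside the triangle $abd$ into two unbounded convex regions, one along $ab$ and one along $bd$.
\end{itemize}

\begin{lemma}\label{lem:path}
For any two hull vertices $s,t$ of $X$ there is an $s$--$t$ path of $X$. It can be chosen to contain any prescribed hull edge $e\ne st$.
\end{lemma}

\begin{proof}
If $\#X>2$, then $s$ sees both ends of a hull edge of $X\setminus\{s\}$. Move to one that is not $t$ and use induction. For the second statement, we may exchange $s$ and $t$ so that a hull arc starts at $s$, ends with $e$, and avoids $t$. Follow this arc, and apply the first statement to its last vertex and the unvisited points.
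\end{proof}

\begin{lemma}\label{lem:grow}
Every polygonalization of an island of $S$ is contained in a polygonalization of $S$ that retains those of its edges that are hull edges of $S$.
\end{lemma}

\begin{proof}
A point $p$ outside the convex hull of a simple polygon sees some edge of the polygon entirely~\cite{St,AH,E}. This edge can be replaced by two edges through $p$. Add the missing points in this way, maintaining an island. A hull edge of $S$ is never seen from outside.
\end{proof}

\begin{lemma}\label{lem:split}
Let $s,t$ be hull vertices of $X$, where $X^\circ\neq\emptyset$.
\begin{itemize}
\item[(a)] $g(X)\ge V(X^\circ\cup\{s,t\};s,t)/2$.
\item[(b)] Let $P$ be an $s$--$t$ path of $X^\circ\cup\{s,t\}$. If an edge of $P$ and a hull vertex $w\ne s,t$ of $X$ span a triangle $\Delta$ whose interior misses $P$, then $g(X)\ge|\Delta|/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Such a path cuts $\CH(X)$ into two simple polygons, and their vertex sets are islands of $X$. Lemma~\ref{lem:grow} gives (a). In (b), the triangle lies in the polygon having $w$ as a vertex. Attach it to the other polygon as well. The two areas now sum to $H(X)+|\Delta|$, and Lemma~\ref{lem:grow} applies again.
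\end{proof}

\begin{lemma}\label{lem:edge}
For every hull edge $pq$ of $X$ there is a $p$--$q$ path of $X$ that, together with $pq$, encloses area at least $H(X)/2$.
\end{lemma}

\begin{proof}
This is clear if $X^\circ=\emptyset$. Otherwise let $y\in X^\circ$ be closest to the line $pq$, and let $t\in X$ be farthest from it. Follow the edge $py$ by a $y$--$t$ path of $X^\circ\cup\{t\}$. Apply the construction of Lemma~\ref{lem:split}(b) with $\Delta=pyq$ and $w=q$. Both polygons have the edge $pq$, and Lemma~\ref{lem:grow} retains it.
\end{proof}

\begin{lemma}\label{lem:close}
If $\#S_3\ge3$, then $\opt(S)\ge(H(S_3)+V(S_3))/2$.
\end{lemma}

\begin{proof}
It suffices to show that each side of a $p$--$q$ path $P$ of $S_3$ is contained in a polygonalization of $S$. Choose open half-planes $h_p,h_q$ that miss $S_3$ and have $p$ and $q$, respectively, on their boundaries. Each contains a hull vertex of $S_2$ and a hull vertex of $S$.

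Suppose that $z\in h_p$, $z'\in h_q$, and the segments $pz$ and $qz'$ cross. Then $z'\in h_p$ and $z\in h_q$, and the segments $pz'$ and $qz$ are disjoint. So crossing connections can always be exchanged for disjoint ones.

If we can choose distinct hull vertices $z\in h_p$ and $z'\in h_q$ of $S_2$, extend $P$ to them without a crossing. The extended path cuts $\CH(S_2)$ into two polygons, one containing each side of $P$. Their vertex sets are islands, so Lemma~\ref{lem:grow} applies.

Otherwise a single hull vertex $z$ of $S_2$ lies in $h_p\cup h_q$, and it lies in both half-planes. Take a hull vertex $z'\in h_q$ of $S$. After exchanging $p$ and $q$ if necessary, $pz$ and $qz'$ are disjoint. The segment $qz'$ leaves $\CH(S_2)$ through an edge with an endpoint in $h_q$, say $zy$. The path $z,P,z'$ cuts the simple polygon $\CH(S_2)\cup zyz'$ into two polygons, one containing each side of $P$. One of them has the island $S_2\cup\{z'\}$ as its vertex set. In the other, replace the chain $q,z',z$ by the edge $qz$. This changes nothing in the interior of $\CH(S_3)$, and gives a polygonalization of the island $S_3\cup\{z\}$. Apply Lemma~\ref{lem:grow} to both.
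\end{proof}

\section{Combinatorial Bounds}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that every set $S$ of at least three points in general position satisfies $\opt(S)\ge(1/2+\delta)H(S)$.
\end{theorem}

Call $Y$ {\em normalized} if it has diameter at most $1$ and $H(Y)\ge1/20$. An {\em $\eps$-hole} of $Y$ is an open disk of radius $\eps$ that lies in $\CH(Y)$ and misses $Y$. A {\em $\beta$-notch} is an open disk of radius $\beta$ that is centered on the boundary of $\CH(Y)$ and misses $Y$. The set $Y$ is {\em $(K,\eta)$-thick} if every open half-plane containing more than area $\eta$ of $\CH(Y)$ contains at least $K$ points of $Y$.

The theorem follows from four lemmas, proved in Sections~\ref{sec:outer}--\ref{sec:dense}. All constants in them are positive.

\begin{lemma}\label{lem:A}
For every $\eps$ there is $\gamma(\eps)$ such that every normalized $Y$ with $H(Y)-H(Y^\circ)\ge\eps$ has $g(Y)\ge\gamma(\eps)$.
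\end{lemma}

\begin{lemma}\label{lem:B}
For every $\beta$ there are $K,\eta,\gamma$ such that every normalized $(K,\eta)$-thick $Y$ with a $\beta$-notch has $\max\{g(Y),V(Y)\}\ge\gamma$.
\end{lemma}

\begin{lemma}\label{lem:C}
For every $\eps$ there are $\beta,\gamma$ such that every normalized $Y$ with an $\eps$-hole and no $\beta$-notch has $g(Y)\ge\gamma$.
\end{lemma}

\begin{lemma}\label{lem:D}
There are $\eps,\gamma$ such that every normalized $Y$ with no $\eps$-hole has $V(Y)\ge\gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Map a largest triangle of $S$ affinely to a right isosceles triangle with legs $1/3$. Then $S$ lies in a triangle with sides twice as long. Its diameter is therefore less than $1$, and $H(S)\ge1/18$. It suffices to bound $g(S)$ below by a constant.

Apply Lemmas~\ref{lem:D}, \ref{lem:C} and \ref{lem:B}, in this order. We obtain $K\ge2$, $\eta$ and $\gamma_0$ such that every normalized $(K,\eta)$-thick $Y$ has $\max\{g(Y),V(Y)\}\ge\gamma_0$. Choose positive constants $\eps_{K+1},\dots,\eps_1$, in this order, so that
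\[
\sum_i\eps_i\le\min\{\eta,\gamma_0/2,1/200\},\qquad \sum_{j<i}\eps_j\le\gamma(\eps_i)\quad\text{for all } i.
\]

Suppose that $H(S_i)-H(S_{i+1})\ge\eps_i$ for some $i\le K+1$, and take the least such $i$. Then $S_i$ is normalized and $H(S)-H(S_i)\le\gamma(\eps_i)$. Lemmas~\ref{lem:grow} and~\ref{lem:A} give $g(S)\ge\gamma(\eps_i)/2$.

Otherwise $S_3$ is normalized. It is also $(K,\eta)$-thick: a half-plane containing more than area $\eta$ of $\CH(S_3)$ meets $\CH(S_{K+2})$, so it contains a hull vertex of each of $S_3,\dots,S_{K+2}$. Lemma~\ref{lem:grow} or Lemma~\ref{lem:close} gives $\opt(S)\ge(H(S_3)+\gamma_0)/2$. Hence $g(S)\ge\gamma_0/4$.
\end{proof}

\subsection{Fans}

In this subsection all configurations have diameter at most $1$. Let $u\notin\CH(R)$, and let $x_0,\dots,x_k$, $k\ge1$, be consecutive hull vertices of $R$ such that $u$ sees every edge $x_{i-1}x_i$. We call this a {\em fan from $u$ to $R$}. Its {\em chain} is $x_0,\dots,x_k$, its {\em triangle} is $\Delta=ux_0x_k$, and its {\em cap} is $X=R\cap\Delta$. The line $x_0x_k$ separates $X$ from the rest of $R$.

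The fan is {\em simple} if $k=1$. It is {\em flat} if
\[
k\ge2,\qquad H(X)\le|\Delta|/100,\qquad |x_0x_1|\le|\Delta|/100.
\]

\begin{lemma}\label{lem:var}
Consider a fan from $u$ to $R$, and let $t\in R\setminus X$ be a hull vertex of $R\cup\{u\}$.
\begin{itemize}
\item[(a)] If the fan is flat, then $V(R\cup\{u\};u,t)\ge|\Delta|/2$. Moreover, every flat fan satisfies $V(X\cup\{u\};u,x_0)\ge|\Delta|/2$.
\item[(b)] If the fan is simple and $\#R>3$, then $V(R\cup\{u\};u,t)\ge|\Delta|-2/(\#R-3)$.
\end{itemize}
The paths witnessing these bounds lie in $\Delta\cup\CH(R)$.
\end{lemma}

\begin{proof}
(a) Go from $u$ to either $x_k$ or $x_1$, and continue through $X$ to $x_0$ by Lemma~\ref{lem:path}. By~(\ref{eq:sigma}), the two signed areas differ by at least $|\Delta|-|ux_0x_1|-2H(X)\ge|\Delta|/2$. Both paths can be continued by the same $x_0$--$t$ path of $(R\setminus X)\cup\{x_0\}$.

(b) The chords $x_0t$ and $x_1t$ cut off disjoint parts of $\CH(R)$ on the sides away from the edge $x_0x_1$. By symmetry, assume that the part cut off by $x_1t$ contains at most half of the other $\#R-3$ points. Sort $R\setminus\{x_1\}$ by angle around $x_1$ as $w_0=x_0,w_1,w_2,\dots$, and let $t=w_j$. Then $j-1\ge(\#R-3)/2$.

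Take the path $u,w_0,\dots,w_{j-1}$, followed by a $w_{j-1}$--$t$ path of $\{w_{j-1},w_j,\dots\}$. The missing point $x_1$ can be inserted into $uw_0$, which changes the signed area by $|\Delta|$. It can instead be inserted into any edge $w_iw_{i+1}$ with $i\le j-2$. The corresponding $j-1$ triangles have disjoint interiors, so one has area at most $1/(j-1)$.
\end{proof}

\begin{lemma}\label{lem:fan}
For every $\rho>0$ there is $\gamma>0$ with the following property. Let $\dist(u,\CH(R))\ge\rho$, and let $W$ be a cone with apex $u$ and angle at least $\rho$, all of whose rays meet $\CH(R)$. Mark at most two points of $R$. Then there is a simple or flat fan from $u$ to $R$ with $|\Delta|\ge\gamma$ whose chain meets the middle third of $W$. If the fan is flat, its chain lies in $W$ and contains no marked point.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the boundary arc of $\CH(R)$ first hit by the rays in the middle third of $W$. Its length lies between $\rho^2/3$ and $\pi$, and it turns by less than $\pi$. The line through any edge overlapping $\Gamma$ is met by every ray of $W$. It therefore makes an angle of at least $\rho/3$ with the rays in the middle third, and its distance from $u$ is at least $\mu=\rho\sin(\rho/3)$.

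We choose a large integer $N$ and then a small $\lambda>0$, both depending only on $\rho$. If an edge overlapping $\Gamma$ has length at least $\lambda$, it gives a simple fan with $|\Delta|\ge\lambda\mu/2$.

Otherwise cut $\Gamma$ into $N$ arcs of equal length. At least half of them turn by at most $2\pi/N$, so one of these contains no marked point. For small $\lambda$, the complete edges in this arc form a chain with at least two edges and length $\ell\in[\rho^2/(6N),\pi/N]$. Its fan has $|\Delta|\ge\mu\ell/2$ and $H(X)\le2\pi\ell^2/N$. It is flat if $N$ is large and $\lambda$ is small.
\end{proof}

\begin{lemma}\label{lem:notchfan}
For every $\beta>0$ there is $\gamma>0$ with the following property. Let $D(z,\beta)$ be a notch of $Y$ centered on the hull edge $bc$. Let $a$ be a hull vertex at distance at least $\beta$ from the line $bc$, and suppose that the line $az$ contains no other point of $Y$. Let $U\ni b$ and $R\ni c$ be the sets of points on the two closed sides of $az$.

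After possibly exchanging $(U,b)$ with $(R,c)$, there is a simple or flat fan from a point $u\in U\setminus\{a\}$ to $R$ such that $|\Delta|\ge\gamma$ and $\Delta$ is separated from $U$. If the fan is flat, then $a,c\notin\Delta$.
\end{lemma}

\begin{proof}
Draw $bc$ horizontally, with $b$ on the left and $Y$ above, and put $\rho=\beta^2/2$. Let $a',b'$ be the points of $za,zb$ at distance $\beta$ from $z$, and let $m$ be the midpoint of $za'$. Choose $u\in U$ minimizing the angle $zmu$, and let $L$ be the line $um$. Call the side of $L$ containing $a$ its upper side. Then $U$ lies on or above $L$.

The point $u$ is lower than $m$, and it lies beyond the segment $a'b'$ as seen from $z$. Its distance from the line $az$ is therefore at least $(\beta/2)\sin\angle bza\ge\rho$. The direction from $u$ to $m$ makes an angle of at least $\angle zbm\ge\rho$ with the direction from $b$ to $c$. Let $W$ be the cone swept by turning the ray $um$ through the angle $\rho$ toward the latter direction. Each ray of $W$ enters the triangle $zca$ and meets $ca$.

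Apply Lemma~\ref{lem:fan} with $a$ and $c$ marked. If the resulting triangle $\Delta$ lies on or below $L$, we are done. Otherwise the fan is simple, say $\Delta=uxx'$ with $x'$ above $L$. Since $xx'$ meets the middle third of $W$, the point $x$ lies below $L$, at distance at least $\rho\sin(\rho/3)$.

Put $U'=U\cup\{x'\}$, which lies on or above $L$. Apply Lemma~\ref{lem:fan} again, from $x$ to $U'$, with $b$ and $x'$ marked. Use the cone spanned by $u$ and $x'$, whose angle is at least $2|\Delta|$. The segments $xu$ and $xx'$ meet $\CH(U')$ only at $u$ and $x'$. Thus the boundary seen in this cone is a chain from $u$ to $x'$ inside $\Delta$. The new triangle $\Delta'$ lies in $\Delta$, and the line $xx'$ separates it from $R$. Also, $a$ can lie in $\Delta$ only if $a=x'$.

If the new chain avoids $x'$, we have the required fan from $x$ to $U$. Otherwise it is a single edge $u'x'$ with $u'\ne a$. The line $u'x'$ separates $\Delta'$ from $U$, so $\Delta'=u'xx'$ is the triangle of the required simple fan from $u'$ to $R$.
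\end{proof}

\begin{corollary}\label{cor:hole}
For every $\eps>0$ there is $\gamma>0$ such that every $Y$ of diameter at most $1$ with an $\eps$-hole contains a simple or flat fan with $|\Delta|\ge\gamma$ and $Y\cap\Delta=X\cup\{u\}$.
\end{corollary}

\begin{proof}
Triangulate $Y$, and consider a triangle containing the center of the hole. If it contains the concentric disk of radius $\eps/2$, it gives a simple fan. Otherwise some edge $bc$ passes within $\eps/2$ of the center. The points on one closed side of the line $bc$ form an island with an $(\eps/2)$-notch on $bc$. This island has a hull vertex $a$ at distance at least $\eps/2$ from the line. Move the center of the notch slightly if necessary, and apply Lemma~\ref{lem:notchfan} with $\beta=\eps/4$.
\end{proof}

\subsection{The Outermost Layer}\label{sec:outer}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
We may assume $Y^\circ\ne\emptyset$. The $(\eps/7)$-neighborhood of $\CH(Y^\circ)$ has area less than $H(Y^\circ)+\eps$. Hence, in some direction, the extreme vertex $a$ of $Y$ lies at least $\eps/7$ beyond all of $Y^\circ$.

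Choose hull vertices $b,c$ maximizing $|abc|$. Then $Y$ lies in the parallelogram with corners $a\pm(b-a)\pm(c-a)$, so $|abc|\ge1/160$. The angle $bac$ and the distance from $a$ to $bc$ are thus at least $1/80$.

Put $R=Y^\circ\cup\{b,c\}$. A point $(1-\lambda)p+\lambda q$, with $p\in bc$ and $q\in\CH(Y^\circ)$, has distance at least $\max\{\lambda\eps/7,\,1/80-\lambda\}$ from $a$. So $\dist(a,\CH(R))\ge\eps/1120$. Apply Lemma~\ref{lem:fan} to the cone $bac$, with $b$ and $c$ marked.

If the fan is flat, it is also a flat fan to $Y^\circ\cup\{c\}$. Lemmas~\ref{lem:var}(a) and~\ref{lem:split}(a), with endpoints $a$ and $c$, give $g(Y)\ge|\Delta|/4$.

If the fan is simple and its edge is not $bc$, take a $b$--$c$ path of $R$ containing that edge. Lemma~\ref{lem:split}(b) gives $g(Y)\ge|\Delta|/2$.

Finally, if its edge is $bc$, then the line $bc$ separates $a$ from $Y^\circ$. Cover half of the part of $\CH(Y)$ beyond $bc$ by Lemma~\ref{lem:edge}, and attach the whole convex part containing $a$. Again $g(Y)\ge|\Delta|/2$.
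\end{proof}

\subsection{Point Sets with a Notch}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
We may assume $\beta\le1/25$. Let the notch have center $z$ on the hull edge $bc$. Let $o$ be the point at distance $100$ from $z$ along the outer normal, and let $a\in Y$ be farthest from $o$. Since $Y$ has width at least $1/20$ and diameter at most $1$, the vertex $a$ has distance at least $1/25$ from the line $bc$. Halving $\beta$ and moving $z$ slightly, we may apply Lemma~\ref{lem:notchfan}. We get a fan from $u\in U\setminus\{a\}$ to $R$ with $|\Delta|\ge\gamma_1$, where $\gamma_1$ depends only on $\beta$.

Take $K\ge4+4/\gamma_1$. For sufficiently small $\eta$, thickness has two consequences.
\begin{itemize}
\item Both $U$ and $R$ have at least $K$ points, since the triangles $zba$ and $zca$ have area at least $\beta/50$.
\item Some $a'\in Y\setminus\{a\}$ has $|aa'|\le\gamma_1/2$. Indeed, the part of $\CH(Y)$ of depth $\lambda<1$ at $a$, measured in the direction $oa$, has area at least $\lambda^2/20$. It lies within $15\sqrt\lambda$ of $a$, because $a$ is farthest from $o$.
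\end{itemize}

\smallskip\noindent{\bf Case A: $\Delta=bcy$ with $y\ne a$.}
The fan is simple. Since $\Delta$ is separated from both $U$ and $R$, the point $a$ lies beyond both lines $by$ and $cy$. Hence the segment $ya$ splits the part of $\CH(Y)$ outside $\Delta$ into two convex polygons, $\CH(Y_1)$ and $\CH(Y_2)$, where $Y_1\cup Y_2=Y$ and $Y_1\cap Y_2=\{y,a\}$.

Delete $a$ from one of these sets that contains $a'$. This reduces its hull area by at most $|aa'|$. Now use Lemma~\ref{lem:edge} to attach one polygon to $\Delta$ along $by$ and another along $cy$. The result is a polygonalization of $Y$ with area at least
\[
|\Delta|+\frac{H(Y)-|\Delta|-\gamma_1/2}{2}\ \ge\ \frac{H(Y)}2+\frac{\gamma_1}4 .
\]

\smallskip\noindent{\bf Case B: all other fans.}
We find distinct hull vertices $s\in U$ and $t\in R$ of $Y$ outside $\Delta$. Note that a hull vertex of $Y$ can lie in $\Delta$ only as one of its corners.

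If $a\notin\Delta$, then $b$ and $c$ are not both in $\Delta$, so one of $(b,c)$, $(a,c)$, $(b,a)$ serves as $(s,t)$. If $a\in\Delta$, take $s=b$ unless $b\in\Delta$. In that event the line $ab$ separates $\Delta$ from $U$. Since $\#U>2$, the segment $ab$ is not a hull edge of $Y$, and we take for $s$ a hull vertex between $a$ and $b$ in $U$. Choose $t$ in the same way, using $c$ and $R$.

Delete $a$ from $R$ if $s=a$, and from $U$ otherwise. This does not affect the fan. Follow an $s$--$u$ path of $U$ by the $u$--$t$ paths of Lemma~\ref{lem:var}. No crossing arises, because $U$ is separated from both $\Delta$ and $R$. Therefore
\[
V(Y)\ge\min\{|\Delta|/2,\ |\Delta|-2/(K-4)\}\ge\gamma_1/2.\qedhere
\]
\end{proof}

\subsection{Point Sets with a Hole}

\begin{proof}[Proof of Lemma~\ref{lem:C}]
Take the fan of Corollary~\ref{cor:hole}, with $|\Delta|\ge\gamma_2$, and put $\beta=\gamma_2/50$. Let $C_0$ be the closed half-plane beyond the line $x_0x_k$. By ($*$), the line $ux_1$ splits the remaining exterior of $\Delta$ into closed convex regions $C_1$ along $ux_0$ and $C_2$ along $ux_k$. Put $Y_i=Y\cap C_i$. Every vertex of $C_i$ is a corner of $\Delta$, and so belongs to $Y_i$.

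We first show that the three hulls nearly fill their regions. Let $w\in C_i\cap\CH(Y)$ have distance more than $2\beta$ from the boundary of this convex set. Suppose that $w\notin\CH(Y_i)$, and take a closed half-plane $h$ that misses $Y_i$ and has $w$ on its boundary. Then $h\cap C_i\cap\CH(Y)$ contains a disk of radius $\beta$. As $h$ contains no vertex of $C_i$, the convex set $h\cap C_i$ is unbounded. Slide the disk within it until its center reaches the boundary of $\CH(Y)$. This produces a $\beta$-notch, a contradiction. Each hull thus misses area at most $2\pi\beta$, and
\[
H(Y_0)+H(Y_1)+H(Y_2)\ge H(Y)-|\Delta|-20\beta .
\]

If the fan is simple, attach polygons along the three sides of $\Delta$ by Lemma~\ref{lem:edge}. This gives a polygonalization with area at least $|\Delta|+\frac12\sum_iH(Y_i)$.

If the fan is flat, put $Y_1'=(Y_1\setminus\{x_0\})\cup\{x_1\}$ and $X'=X\setminus\{x_k\}$. Then $ux_1$ is a hull edge of $Y_1'$, and $H(Y_1')\ge H(Y_1)-|x_0x_1|$. The sets $Y_1',X',Y_0,Y_2$ are pairwise separated: $Y_0$ from the others by the line $x_0x_k$, $Y_1'$ from $X'$ by $x_0x_1$, $Y_1'$ from $Y_2$ by $ux_1$, and $X'$ from $Y_2$ by $ux_k$. Concatenate paths
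\[
u\ \xrightarrow{\,Y_1'\,}\ x_1\ \xrightarrow{\,X'\,}\ x_0\ \xrightarrow{\,Y_0\,}\ x_k\ \xrightarrow{\,Y_2\,}\ u,
\]
using Lemma~\ref{lem:path} for $X'$ and Lemma~\ref{lem:edge} for the other sets. We obtain a polygonalization of $Y$. Adding signed areas and using~(\ref{eq:sigma}), its area is at least
\[
|\Delta|-|ux_0x_1|-H(X)+\tfrac12\Big(\sum_iH(Y_i)-|x_0x_1|\Big)\ \ge\ 0.98\,|\Delta|+\tfrac12\sum_iH(Y_i).
\]
In both cases $g(Y)\ge0.48|\Delta|-10\beta\ge\gamma_2/4$.
\end{proof}

\subsection{Dense Point Sets}\label{sec:dense}

If there is no large hole, we collect variation from many small ones. A {\em gadget} is an island $G$ whose hull is a triangle or a quadrilateral, together with two hull vertices $a,d$. For a quadrilateral, we require them to be opposite. The {\em value} of the gadget is $V(G;a,d)$.

\begin{lemma}\label{lem:gadget}
For every $\eps>0$ there is $\gamma>0$ such that every set of at least five points with diameter at most $1$ and an $\eps$-hole has a gadget of value at least $\gamma$.
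\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:hole}. A flat fan gives a gadget by Lemma~\ref{lem:var}(a). Otherwise extend the empty triangle $\Delta$ to an island $F$ of five points. Rescale area so that the largest empty triangle of $F$ has area $1$. It suffices to find a gadget in $F$ of value at least $\eta=1/300$. Suppose that there is none.

Consider an island of four points. If $abc$ and $bcd$ are empty triangles on opposite sides of $bc$, the paths $a,b,c,d$ and $a,c,b,d$ have signed areas differing by $\big||abc|-|bcd|\big|$. These two triangle areas therefore differ by less than $\eta$. This compares all three empty triangles when the hull is a triangle. When it is a quadrilateral, all four areas are within $\eta/2$ of half its area. In either case, any two empty triangles of the island differ in area by less than $\eta$.

Each empty triangle of $F$ lies in a four-point island. Any two such islands share an empty triangle, since each is obtained by deleting a hull vertex of $F$. Hence all empty triangles of $F$ have area in $(1-2\eta,1]$.

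A triangle with $i\le2$ interior points splits into $2i+1$ empty triangles. Consequently, a product of two signed triangle areas differs from an odd integer by less than $25\cdot4\eta=1/3$. But the signed areas $[\,\cdot\,]$ determined by five points $o,p,q,r,s$ satisfy the Grassmann--Pl\"ucker identity
\[
[opq][ors]-[opr][oqs]+[ops][oqr]=0.
\]
A sum of three odd integers has absolute value at least $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
We use a large absolute constant $M$, and then choose $\eps$ so that $M\eps$ is sufficiently small. The hull of a normalized set contains a disk of radius $1/70$. Apply a similarity of bounded ratio, which changes $\eps$ and $V$ only by constant factors. We may then assume that $\CH(Y)\supseteq D(0,10)$, that $Y$ contains $s=(-1,0)$ and $t=(1,0)$, and that $Y$ has no $\eps$-hole.

\smallskip\noindent{\bf Choosing gadgets.}
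Let $\mathcal D$ consist of the circumdisks of Delaunay triangles of $Y$ that meet $D(0,2)$. Each has radius less than $\eps$, since otherwise it would contain an $\eps$-hole. Define the $\frac12$-Lipschitz function
\[
f(z)=\max_{D(y,r)\in\mathcal D}\big(Mr-|zy|/2\big).
\]
Every $z\in D(0,2)$ lies in the closure of one of these disks. Hence
\begin{equation}\label{eq:net}
0<f(z)\le M\eps,\qquad \dist(z,Y)\le3f(z)/M .
\end{equation}

Call $D(y,r)\in\mathcal D$ {\em dominant} if $f(y)=Mr$. A disk attaining the maximum at $z\in D(0,2)$ is dominant, by the Lipschitz property, and it satisfies $|zy|<2Mr$. Thus the dominant disks with centers within $1/5$ of $(0,\frac12)$, enlarged by the factor $2M$, cover the disk of radius $1/10$ around that point.

Select such disks $D(y_i,r_i)$ greedily by decreasing radius, keeping the enlarged disks disjoint. The disks $D(y_i,6Mr_i)$ cover all the enlarged disks, so
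\begin{equation}\label{eq:sum}
\sum_i r_i^2\ge\frac1{3600M^2}.
\end{equation}

By~(\ref{eq:net}), every point of $D(y_i,2Mr_i)$ is within $6r_i$ of $Y$. Hence the island $Y\cap D(y_i,30r_i)$ has at least five points, and its hull contains $D(y_i,r_i)$. By Lemma~\ref{lem:gadget} and scaling, it contains a gadget $G_i$ of value at least $\gamma_3r_i^2$. The constant $\gamma_3$ does not depend on $M$.

\smallskip\noindent{\bf Building a mesh.}
For a vector $\theta\in[0,1/100]^2$ to be chosen, apply the map $p\mapsto p+p_2\theta$, where $p_2$ is the second coordinate of $p$. Apply it to $Y$, the centers and the gadgets, and transport $f$ by the same map. It fixes $s$ and $t$, multiplies areas by a factor in $[1,1.01]$, and distorts distances by less than $1.02$. In particular, $f$ is now $0.6$-Lipschitz.

Let $\tau_0$ be the right isosceles triangle with corners $s$, $t$ and $(0,1)$. Repeated bisection from the right angle gives a binary tree of similar triangles, each level of which tiles $\tau_0$ side to side. Call a triangle with hypotenuse length $h$ and hypotenuse midpoint $m$ {\em large} if $h>f(m)$. The root is large. So is the parent of a large triangle: its hypotenuse has length $\sqrt2h$, and its midpoint is at distance $h/2$ from $m$. Bisect exactly the large triangles, and call the resulting finitely many triangles {\em leaves}.

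A leaf is not large, but its parent is. The Lipschitz property gives $0.7h\le f\le2h$ throughout the leaf. By~(\ref{eq:net}), each of its points is within $7h/M$ of $Y$, so it contains a point of $Y$ in its interior. A leaf containing $y_i$ has $Mr_i/2\le h\le1.5Mr_i$, and contains no other selected center.

The leaves meet side to side. Indeed, a mesh vertex in the relative interior of the hypotenuse of a leaf would require the mirror image of the leaf across that hypotenuse to be large. This mirror image has the same $h$ and $m$ as the leaf, so it is not large. For a leg, apply the same argument to the child of the leaf having that leg as its hypotenuse. This child is not large either.

Order the leaves as follows. The root is traversed from $s$ to $t$. A bisected triangle with right-angle corner $v$, traversed from $p$ to $q$, is replaced by its children traversed from $p$ to $v$ and from $v$ to $q$. By induction on the bisections, consecutive triangles share a segment starting at the point where one traversal ends and the next begins. We get a sequence $\tau_1,\dots,\tau_N$ of leaves with $s\in\tau_1$ and $t\in\tau_N$, in which consecutive leaves share a full side. For $1<j<N$, the {\em pivot} of $\tau_j$ is the corner between the sides shared with $\tau_{j-1}$ and $\tau_{j+1}$. Since leaves are small, $\tau_1$ and $\tau_N$ contain no selected center.

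Consider the first level of the tree with hypotenuse at most $Mr_i/2$. Its sides lie on four families of equally spaced parallel lines, with spacing at least $Mr_i/4$. These lines contain the boundary of the leaf containing $y_i$. Call $y_i$ {\em safe} if its distance from all of them is at least $\kappa Mr_i$.

For uniformly random $\theta$, the point $y_i$ is uniform in a square of side at least $0.003$, which is much larger than $Mr_i$. Thus, for a small absolute constant $\kappa$, each center is safe with probability at least $1/2$. Fix $\theta$ so that the safe centers contribute at least half of the sum in~(\ref{eq:sum}).

\begin{claim}\label{cl:route}
Let $M$ be sufficiently large, and let $y_i$ be a safe center in a leaf with pivot $o$. There are points $s',t'\in Y$ interior to the leaf with the following property. Let $T$ be the part of the leaf between the rays $os'$ and $ot'$. If $Z\subseteq Y\cap T$ contains $s'$, $t'$ and all points of $Y$ interior to $T$, then $V(Z;s',t')\ge\gamma_3r_i^2$.
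\end{claim}

\begin{proof}[Proof of Claim]
Drop the index $i$, and put $\lambda=\kappa Mr$. The disk $D(y,\lambda)$ lies in the leaf, each of its points is within $7r$ of $Y$, and $G\subset D(y,31r)$. By~(\ref{eq:sigma}), $H(G)\ge\gamma_3r^2$. So all angles of $\CH(G)$ are at least some constant $\varphi\in(0,1)$ independent of $M$.

Draw the two designated vertices $a,d$ of $G$ on a horizontal line, with $a$ on the left. Let $b$ be the hull vertex above this line, and let $c$ be the one below it, if there is one. The angle vertically opposite to $\angle abd$ points upward and has size at least $\varphi$. Take $p\in Y$ within $7r$ of the point on its bisector at distance $\sqrt M\,r$ from $b$. For large $M$, the point $p$ lies in this opposite angle, and the line $bp$ makes an angle of at least $\varphi/3$ with the horizontal. If $c$ exists, choose $q$ below $c$ in the same way.

Consider the two unit vectors pointing left and upward at angles $\varphi/12$ and $\varphi/4$ with the horizontal. One of them, $e$, makes an angle of at least $\varphi/12$ with the line $oy$. Take $s',t'\in Y$ within $7r$ of $y+\lambda e/2$ and $y-\lambda e/2$, respectively. For large $M$, the point $s'$ is above $ad$ and left of $bp$. Likewise, $t'$ is below $ad$, and right of $cq$ if $c$ exists.

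The points $s',t'$ lie on opposite sides of $oy$, at distance $\Omega(\lambda)$ from it, and $|oy|\ge\lambda$. Hence $T$ contains a disk of radius $\Omega(\lambda)$ around $y$, with constants independent of $M$. Since $\lambda$ grows faster than $\sqrt M\,r$, the interior of $T$ contains $G$, $p$ and $q$.

By ($*$), the lines $ad$, $bp$ and $cq$ split the part of $T$ outside $\CH(G)$ into four convex regions. Use fixed paths in these regions, in the order
\[
s'\xrightarrow{\text{upper left}}p\xrightarrow{\text{upper right}}d\xrightarrow{\ G\ }a\xrightarrow{\text{lower left}}q\xrightarrow{\text{lower right}}t'.
\]
If $c$ does not exist, the lower part is a single convex region, which we traverse from $a$ to $t'$. The path in $G$ is arbitrary, so its variation is preserved.
\end{proof}

\noindent{\bf Joining the pieces.}
In each leaf with a safe center, draw the two rays of Claim~\ref{cl:route}. In every other leaf $\tau_j$ with $1<j<N$, draw one ray from the pivot through an interior point of $Y$.

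These rays cut $\tau_0$ into a sequence of regions. Each region is either one of the triangles $T$, or the union of two triangles along the common side of consecutive leaves. In the latter case both triangles have angles at most $90^\circ$ at the ends of that side, so the union is convex. Consecutive regions share the chosen point of $Y$ on their common ray. Concatenating paths gives $s$--$t$ paths of $Y\cap\tau_0$ whose signed areas differ by at least
\[
\sum_{y_i\text{ safe}}\gamma_3r_i^2\ \ge\ \frac{\gamma_3}{7200M^2}.
\]

It remains to visit the points outside $\tau_0$. Take $p\in Y$ close to $(0,2)$; it is not a hull vertex. By ($*$), the line through $p$ and $(0,1)$ splits the upper half-plane outside $\tau_0$ into two convex regions. One of them, say the left one, contains a hull vertex of $Y$. Go from this vertex through the left region to $p$, through the right region to $t$, and through $\tau_0$ to $s$. Then go through the lower half-plane to a hull vertex of $Y$ there. These paths visit all of $Y$ and have the same variation. Undoing the affine maps changes it only by a constant factor.
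\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Small and Degenerate Point Sets}\label{sec:small}

\begin{theorem}\label{thm:upper}
There is a set of six points in general position with $\opt(S)\le\frac{16}{25}H(S)$. If collinear points are allowed, $\opt(S)/H(S)$ can be arbitrarily close to $1/2$.
\end{theorem}

\begin{proof}
Take the corners of a triangle of area $625$, together with the three points whose barycentric coordinates are the permutations of $(3,11,11)/25$. The inner points span a triangle of area $64$. Triangles with exactly two inner corners have area $88$ or $112$, and those with one have area $75$ or $275$.

Extend a polygonalization to a triangulation. Of its seven triangles, three lie outside the polygon. If the inner triangle is not among them, they have total area at least $225$. If it is, it shares a side with another omitted triangle, and the total is at least $64+88+75=227$. Hence $\opt(S)\le400$.

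The second statement is the Pick obstruction (cf.~\cite{DFKKM}). The triangle with corners $(-1,0)$, $(1,1)$ and $(0,k+1)$ has area $k+1/2$. Its only other lattice points are $(0,1),\dots,(0,k)$. By Pick's theorem, every polygonalization of these $k+3$ points has area $(k+1)/2$.
\end{proof}

\section{Algorithms}

\begin{theorem}\label{thm:alg}
There is an absolute constant $\delta>0$ such that, given $n\ge3$ rational points in general position, one can compute in deterministic polynomial time a polygonalization of area at least $(1/2+\delta)H(S)\ge(1/2+\delta)\opt(S)$.
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{thm:main}. Each lower bound on a gain there is witnessed by an explicit polygon. Each lower bound on a variation is witnessed by two explicit paths, which Lemma~\ref{lem:split} or Lemma~\ref{lem:close} turns into four polygons. We return the largest polygon found.

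The normalizing maps can be taken rational, and the layers and their areas are computed exactly. By testing a constant number of centers, we either find an $(\eps/2)$-hole or conclude that there is no $\eps$-hole. Notches are treated in the same way, and the constants of the subsequent lemmas are chosen for the halved radii.

The constructions of paths, fans and gadgets consist of hull computations, sorting and visibility tests. Auxiliary points and directions need only be approximated, since the metric estimates leave room to decrease the constants. Comparisons involving $f$ use a constant number of square roots of rationals. The mesh has at most $n$ leaves, because each contains an input point in its interior.

It remains to choose $\theta$ deterministically. The positions at which $y_i$ is unsafe form four periodic families of strips, whose boundaries we may take to be rational. Given that $\theta$ lies in a dyadic square, the probability that $y_i$ is safe is determined by the area of this periodic set within a square. We compute that area in polynomial time by counting whole periods and treating the remainder directly.

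Now fix the binary digits of the two coordinates of $\theta$ one pair at a time, never decreasing the conditional expectation of $\sum_{y_i\text{ safe}}r_i^2$. Each $r_i$ is at least half the minimum distance between input points, up to a constant factor. So after polynomially many steps, every $y_i$ is determined to within $\kappa Mr_i/2$. Any $\theta$ in the final square then works, with $\kappa/2$ in place of $\kappa$.
\end{proof}

\section{Conclusion and Future Work}

In general position, the guaranteed fraction of the convex hull is strictly greater than $1/2$, and a fraction bounded away from $1/2$ can be attained in polynomial time. Three questions remain.
\begin{enumerate}
\item What is the infimum of $\opt(S)/H(S)$ over sets in general position? It lies in $(1/2,\,16/25]$, and our proof is far too wasteful to locate it.
\item Can the approximation factor $1/2$ be improved for inputs with collinear triples? By Theorem~\ref{thm:upper}, this requires an upper bound on the optimum other than the hull area.
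\item Does {\sc Max-Area} admit an approximation scheme, at least in general position?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ar} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. {\em J. ACM}, 45:753--782, 1998.

\bibitem{AH} T.~Auer and M.~Held. Heuristics for the generation of random polygons. In {\em Proc. 8th Canad. Conf. Comput. Geom.}, pages 38--43, 1996.

\bibitem{CFG} L.~Crombez, G.~D. da Fonseca, and Y.~Gerard. Greedy and local search heuristics to build area-optimal polygons. {\em ACM J. Exp. Algorithmics}, 27, 2022. arXiv:2106.14728.

\bibitem{CHUZ} J.~Czyzowicz, F.~Hurtado, J.~Urrutia, and N.~Zaguia. On polygons enclosing point sets. {\em Geombinatorics}, 11:21--28, 2001.

\bibitem{DFKKM} E.~D. Demaine, S.~P. Fekete, P.~Keldenich, D.~Krupke, and J.~S.~B. Mitchell. Area-optimal simple polygonalizations: The CG Challenge 2019. {\em ACM J. Exp. Algorithmics}, 27:2.4:1--2.4:12, 2022.

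\bibitem{E} D.~Eppstein. Non-crossing Hamiltonian paths and cycles in output-polynomial time. arXiv:2303.00147, 2023.

\bibitem{F92} S.~P. Fekete. {\em Geometry and the Travelling Salesman Problem}. Ph.D. thesis, University of Waterloo, 1992.

\bibitem{F00} S.~P. Fekete. On simple polygonalizations with optimal area. {\em Discrete Comput. Geom.}, 23:73--110, 2000.

\bibitem{FHKPS} S.~P. Fekete, A.~Haas, P.~Keldenich, M.~Perk, and A.~Schmidt. Computing area-optimal simple polygonizations. {\em ACM J. Exp. Algorithmics}, 27, 2022. arXiv:2111.05386.

\bibitem{FP93} S.~P. Fekete and W.~R. Pulleyblank. Area optimization of simple polygons. In {\em Proc. 9th ACM Sympos. Comput. Geom.}, pages 173--182, 1993.

\bibitem{PB} L.~K. Platzman and J.~J. Bartholdi III. Spacefilling curves and the planar travelling salesman problem. {\em J. ACM}, 36:719--737, 1989.

\bibitem{Ru} J.~Ruppert. A Delaunay refinement algorithm for quality 2-dimensional mesh generation. {\em J. Algorithms}, 18:548--585, 1995.

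\bibitem{St} H.~Steinhaus. {\em One Hundred Problems in Elementary Mathematics}. Basic Books, 1964.

\end{thebibliography}

\end{document}
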